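\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\llg}{\langle\!\langle}
\newcommand{\rrg}{\rangle\!\rangle}
\newcommand{\tp}{{}^t}

\title{A Short Proof of Hurwitz Integrality\\
of the Sigma Function for a Plane Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
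\^Onishi proved that the square of the sigma function of an $(e,q)$-curve is
Hurwitz integral over the ring generated by the coefficients of the curve, and
that the sigma function itself becomes so once the coefficients of the monomials
$x^{\mathrm{odd}}y^{\mathrm{odd}}$ are halved. We give a short proof from the
classical theory of Riemann surfaces, without tau functions or infinite
determinants. We restrict the sigma function to sums of points of the curve and
read off its derivatives by substituting elements of square zero. Both assertions
follow from a single one: the sigma function times the exponential of an explicit
linear form is Hurwitz integral, with no coefficient halved.
\end{abstract}

\noindent{\large\bf Introduction}
\medskip

{\bf 1}. A power series is Hurwitz integral over a ring if all its partial
derivatives at the origin lie in that ring. \^Onishi \cite{onishi} established
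this property, with a precise correction at the prime $2$, for the sigma functions
of the plane curves studied by Buchstaber, Enolskii and Leykin \cite{bel}. Ayano
and Buchstaber \cite{ab} presented his proof in genus two and refined the result
there, and Ayano \cite{ayano} extended it to telescopic curves. For other
arguments and sharper results in genus one, see \cite{universal,kornev}.

{\bf 2}. The proofs in \cite{onishi,ab,ayano} rest on Nakayashiki's theorem
\cite{tau} expressing the sigma function through a tau function of the KP
hierarchy. That theorem is proved with Sato's Grassmannian, the theta function
solutions of the hierarchy, and the transformation law of the modified prime form
of \cite{algebraic}. The proof in \cite{onishi} also needs an integral Klein
$2$-form, obtained by Weierstrass preparation and a large linear system, and a
discussion of parities by cases.

{\bf 3}. We assume none of these results. We compare the sigma function with a
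finite determinant. Their quotient is determined by its divisor, its periods, and
the periodicity of $\sigma(2u)/\sigma(u)^4$ (Section~\ref{sec:det}). One
substitution in the resulting identity then displays the derivatives at the origin
without denominators (Section~\ref{sec:last}). The prime $2$ is handled by
differentiating $dx=-f_y\,\omega$ once (Section~\ref{sec:local}), and the Klein
form by expanding it in one variable after the other (Section~\ref{sec:klein}).
Besides the elementary facts in Section~\ref{sec:statement}, we quote only the
theorems of Abel and Jacobi, the existence of a Klein form over $\CC$, and the two
classical properties of theta functions stated in Section~\ref{sec:sigma}.

{\bf 4}. Several ingredients are due to others. The local parameter, the use of
unitriangular matrices, and the plan of writing $\sigma$ as a determinant times an
exponential come from \cite{onishi}. As a statement, Proposition~\ref{prop:det} is
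Nakayashiki's formula \cite{tau} in Miwa's variables \cite{miwa}, or equally a
local form of his Frobenius--Stickelberger formula \cite[Theorem~1]{algebraic}.
What we contribute to it is the direct proof, whose first step is the customary
comparison of divisors. Lemma~\ref{lem:two} is a version of the case $p=2$ of the
St\"ohr--Voloch formula for the Cartier operator \cite{sv}, and a coordinate with
odd pole order is used at the prime $2$ in \cite{ayano} as well. Closed formulas
for Klein forms, which we do not need, are given in \cite{suzuki,eynard}.

\tableofcontents

\section{Statement of the theorem}\label{sec:statement}

Fix coprime integers $2\le e<q$ and put
\begin{equation}\label{eq:f}
f(x,y)=y^e-x^q+\sum_{\substack{i,j\ge0\\ ie+jq<eq}}\pm\,\mu_{eq-ie-jq}\,x^iy^j,
\end{equation}
with the minus sign exactly when $j=0$. The $\mu_k$ are complex numbers for which
the affine curve $f=0$ is non-singular. Throughout, $A=\Z[\bmu]$ is the ring they
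generate.

We recall some standard facts (see \cite[\S3]{algebraic}). Adding one point
$\infty$ to the affine curve gives a compact Riemann surface $\cC$ of genus
$g=(e-1)(q-1)/2$, on which $x$ and $y$ have poles of orders $e$ and $q$ at
$\infty$. Let $W=\{w_1<\dots<w_g\}$ be the set of gaps at $\infty$. The monomials
$x^iy^j$ with $i\ge0$ and $0\le j<e$ form a basis of the meromorphic functions
with no pole outside $\infty$. List them as $\varphi_1,\varphi_2,\dots$ by
increasing pole order. The pole order of $\varphi_k$ is $2g-1-w_{g+1-k}$ for
$k\le g$, and $k+g-1$ for $k>g$. The form
\[
\omega=-\frac{dx}{f_y}=\frac{dy}{f_x}
\]
has divisor $(2g-2)\infty$. The forms $\omega_{w_j}=\varphi_{g+1-j}\,\omega$ are a
basis of the holomorphic $1$-forms, and $\omega_w$ has order $w-1$ at $\infty$.
The variables of the sigma function are $u=(u_w)_{w\in W}$.

\begin{definition}
Let $W_0$ be the set of indices $k=eq-ie-jq$ in \eqref{eq:f} with $i$ and $j$ both
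odd. Put $\Z[\bmu']=A[\,\mu_k/2\mid k\in W_0\,]$.
\end{definition}

Such an index equals $2g-1-(i-1)e-(j-1)q$. Hence $k\in W$ and
$\omega_k=x^{i-1}y^{j-1}\omega$.

\begin{definition}
For a subring $R$ of $\CC$, let $R\llg u\rrg$ be the set of series
$\sum_\alpha r_\alpha u^\alpha/\alpha!$ with $r_\alpha\in R$, in multi-index
notation. They are called \emph{Hurwitz integral} over $R$. By Leibniz's rule they
form a ring.
\end{definition}

The sigma function depends on the choice of a Klein form. As in \cite{onishi},
this form is required to have an integral expansion at $\infty$. We prove in
Section~\ref{sec:klein} that such forms exist, and the theorem holds for each of
them.

\begin{theorem}\label{thm:main}
The function
\[
\tilde\sigma(u)=\exp\Big(-\frac12\sum_{k\in W_0}\mu_ku_k\Big)\,\sigma(u)
\]
belongs to $\Z[\bmu]\llg u\rrg$. In particular, \^Onishi's theorem holds:
\[
\sigma(u)\in\Z[\bmu']\llg u\rrg,\qquad \sigma(u)^2\in\Z[\bmu]\llg u\rrg .
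\]
\end{theorem}

\begin{remark}
Taking the $\mu_k$ algebraically independent gives the theorem with indeterminate
coefficients. It therefore also holds for singular curves and over other base
rings, where the sigma series is defined by specialization.
\end{remark}

\begin{example}
For $(e,q)=(3,4)$ we have $W=\{1,2,5\}$ and $W_0=\{5\}$. Put $u_1=u_2=0$, and
$\mu_k=0$ for $k\ne5$. Eilbeck's computation, reported in \cite{onishi}, gives
$\sigma=u_5+\frac14\mu_5^2\,u_5^3/3!+\cdots$. The denominator $4$ disappears in
\[
\tilde\sigma=u_5-\mu_5\frac{u_5^2}{2!}+\mu_5^2\frac{u_5^3}{3!}+\cdots .
\]
\end{example}

\section{The local parameter at infinity}\label{sec:local}

Choose any integers $a,b$ with $ae-bq=1$. Then $t=x^{-a}y^b$ is a local parameter
at $\infty$. Call a Laurent series $F(t)$, or a form $F(t)\,dt$, \emph{monic} if
its coefficients lie in $A$ and the lowest non-zero one is $1$. Monic series form
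a group under multiplication.

\begin{lemma}\label{lem:monic}
The expansions of $x$, $y$ and $\omega$ are monic. In particular,
$\omega=t^{2g-2}h(t)\,dt$ with $h\in1+tA[[t]]$.
\end{lemma}

\begin{proof}
Put $s=y^e/x^q$, so that $x=t^{-e}s^b$ and $y=t^{-q}s^a$. Dividing $f=0$ by $x^q$
gives $s=1+\sum_{k\ge1}\pm\mu_kt^ks^{n_k}$ with integers $n_k$. Hence
$s\in1+tA[[t]]$, by induction on the coefficients, and $x,y$ are monic. Next,
\[
\frac{dt}{t}=-a\frac{dx}{x}+b\frac{dy}{y}
=\Big(a\frac{f_y}{x}+b\frac{f_x}{y}\Big)\,\omega .
\]
The bracket lies in $A((t))$ and begins with $(ae-bq)\,t^{1-2g}$, so it is monic.
\end{proof}

\begin{lemma}\label{lem:two}
There are $c_1,c_2,\ldots\in A$ such that
\[
\frac{dh}{h}-\sum_{k\in W_0}\mu_k\omega_k=2\sum_{j\ge1}c_jt^{j-1}dt .
\]
\end{lemma}

\begin{proof}
Write $\omega=H\,dt$, and let a prime denote $d/dt$. Suppose that $e$ is odd.
Differentiating $x'/H=-f_y$ gives
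\[
\frac{x''}{H}-\frac{x'H'}{H^2}=-f_{xy}\,x'-f_{yy}\,y' .
\]
Reduce modulo $2A((t))$. Then $x''$ and $f_{yy}$ vanish, because $m(m-1)$ is
always even, and $x'=-et^{-e-1}+\cdots$ is invertible. Thus $H'/H\equiv f_{xy}H$.
If $e$ is even, then $q$ is odd, and $y'/H=f_x$ gives the same congruence in the
same way. Finally, $H'/H\equiv h'/h$ and
$f_{xy}\,\omega\equiv\sum_{k\in W_0}\mu_k\omega_k$.
\end{proof}

\section{Klein's 2-form}\label{sec:klein}

\begin{definition}
A \emph{Klein form} is a symmetric meromorphic bidifferential $\xi(P_1,P_2)$ on
$\cC\times\cC$ which is holomorphic off the diagonal and which, near the diagonal,
differs from $dz_1dz_2/(z_1-z_2)^2$ by a holomorphic form, $z$ being a local
coordinate. Near $(\infty,\infty)$ we write
\[
\xi=\Big(\frac1{(t_1-t_2)^2}+\sum_{i,j\ge1}q_{ij}\,t_1^{i-1}t_2^{j-1}\Big)dt_1dt_2,
\qquad q_{ij}=q_{ji}.
\]
We call $\xi$ \emph{integral} if all $q_{ij}$ lie in $A$.
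\end{definition}

Every compact Riemann surface has a Klein form \cite[Chapter~II]{fay}. Let $\xi$
be one on $\cC$. For $P_i=(x_i,y_i)$, consider the classical form
\[
\Omega=-\frac{f(x_2,y_1)}{(x_1-x_2)(y_1-y_2)}\,\omega(P_1).
\]
Since $f(x_1,y_1)=f(x_2,y_2)=0$, either one of the two factors in the denominator
can be cancelled. So, at finite points, the only pole of $\Omega$ is a simple one
along $P_1=P_2$, with residue $1$. For finite $P_2$, the fraction has a pole of
order $eq-e-q=2g-1$ at $P_1=\infty$. There $\Omega$ has a simple pole, with
constant residue $-1$, which the differential $d_2$ in $P_2$ removes. Thus
$\xi-d_2\Omega$ is holomorphic wherever $P_2\ne\infty$, and
\begin{equation}\label{eq:eta}
\xi=d_2\Omega+\sum_{w\in W}\omega_w(P_1)\,\eta_{-w}(P_2)
\end{equation}
with unique meromorphic forms $\eta_{-w}$ having no pole outside $\infty$. Each
$\eta_{-w}$ is a finite $\CC$-linear combination of the $\varphi_k\omega$.

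\begin{proposition}\label{prop:klein}
If $q_{ij}\in A$ for all $i,j\in W$, then every $\eta_{-w}$ lies in
$A[x,y]\,\omega$ and $\xi$ is integral. There is a Klein form with $q_{ij}=0$ for
all $i,j\in W$.
\end{proposition}

\begin{proof}
Take finitely many monic series with distinct orders. Their coefficients at these
orders form a unitriangular matrix over $A$. Consequently:
\begin{itemize}
\item[$(*)$] if a $\CC$-linear combination of them has its coefficients at these
orders in $A$, then it is an $A$-linear combination.
\end{itemize}
Expand \eqref{eq:eta} in the field $\CC((t_2))((t_1))$. The elements $x_1-x_2$,
$y_1-y_2$ and $t_1-t_2$ are units of $A((t_2))((t_1))$, since their lowest
coefficients in $t_1$ are $1$, $1$ and $-t_2$. Hence all coefficients of
\begin{equation}\label{eq:diff}
\sum_{i,j\ge1}q_{ij}\,t_1^{i-1}t_2^{j-1}dt_1dt_2
-\sum_{w\in W}\omega_w(t_1)\,\eta_{-w}(t_2)
=d_2\Omega-\frac{dt_1dt_2}{(t_1-t_2)^2}
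\end{equation}
lie in $A$. Write $\eta_{-w}=\sum_jr_{wj}t^{j-1}dt$, and let $j$ be negative or in
$W$. By \eqref{eq:diff} and the hypothesis, the coefficient of $t^{i-1}dt$ in
$\sum_wr_{wj}\omega_w$ lies in $A$ for each $i\in W$. So $r_{wj}\in A$ by $(*)$.
The orders of the forms $\varphi_k\omega$ are exactly these numbers $j-1$, so
$(*)$ now gives $\eta_{-w}\in A[x,y]\,\omega$. Then \eqref{eq:diff} shows that all
$q_{ij}$ lie in $A$.

For the last assertion, add $\sum_{v,w}m_{vw}\,\omega_v(P_1)\omega_w(P_2)$ to
$\xi$, where $M=(m_{vw})$ is a symmetric complex matrix. This adds $\tp UMU$ to
$(q_{ij})_{i,j\in W}$, where $U$ is the unitriangular matrix of the $\omega_w$.
Choose $M$ so that the sum is zero.
\end{proof}

\begin{remark}
Our $\Omega$ is the form written $[t_1,t_2]dt_1$ in \cite{onishi}, so
\eqref{eq:eta} is the decomposition used there. That paper also asks for
$\eta_{-w}$ to have weight $-w$, where $\mu_k$ has weight $-k$ and $t$, $dt$ have
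weight $1$. The form just constructed has this property, since \eqref{eq:diff} and
the two eliminations are homogeneous. We shall not use weights.
\end{remark}

\section{The sigma function}\label{sec:sigma}

Fix an integral Klein form $\xi$, and form the column vectors
$\bom=(\omega_w)_{w\in W}$ and $\bet=(\eta_{-w})_{w\in W}$. Put
$\iota(P)=\int_\infty^P\bom$. Near $\infty$, we write $\iota(t)$ for the branch
vanishing at $t=0$. For a symplectic homology basis $\{\alpha_j,\beta_j\}$, let
$\omega'$, $\omega''$, $\eta'$ be the matrices with columns $\int_{\alpha_j}\bom$,
$\int_{\beta_j}\bom$, $\int_{\alpha_j}\bet$. Let $\delta$ be the characteristic of
the Riemann constant for the base point $\infty$. It is half-integral because
$(2g-2)\infty$ is canonical. The \emph{sigma function} is
\[
\sigma(u)=c\,\exp\big(-\tfrac12\,\tp u\,\eta'\omega'^{-1}u\big)\,
\vartheta[\delta]\big(\omega'^{-1}u;\,\omega'^{-1}\omega''\big).
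\]
As in \cite{tau,onishi}, the constant $c\neq0$ is chosen so that the expansion
begins with the Schur polynomial of the gap sequence:
\begin{equation}\label{eq:norm}
\sigma\big(\iota(t_1)+\dots+\iota(t_g)\big)
=\frac{\det(t_i^{w_j})}{\det(t_i^{j-1})}+(\text{terms of higher degree}).
\end{equation}
Step~1 in the next section shows again that this choice is possible.

We need two classical facts. The first is the translation formula for the theta
series, which for $\sigma$ reads as follows (see \cite[\S6]{tau}). If $\gamma$ is
a closed path, $\ell=\int_\gamma\bom$ and $\eta(\ell)=\int_\gamma\bet$, then
\begin{equation}\label{eq:trans}
\sigma(u+\ell)=\pm\,\sigma(u)\exp\big(-\tp\eta(\ell)\,(u+\tfrac12\ell)\big),
\end{equation}
with a sign depending only on $\ell$. Applying this twice to $\sigma(2u+2\ell)$,
we see that $\sigma(2u)/\sigma(u)^4$ is invariant under $u\mapsto u+\ell$.

The second is \emph{Riemann's theorem} (see \cite[VI.3]{fk}): for any
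$Q_1,\dots,Q_g\in\cC$, the multivalued function
$P\mapsto\sigma\big(\iota(P)-\sum_k\iota(Q_k)\big)$ either vanishes identically or
has divisor $Q_1+\dots+Q_g$.

\section{A determinantal expression of finite size}\label{sec:det}

Let $n\ge g$, and let $P_1,\dots,P_n$ be points of $\cC$, with parameters
$t_1,\dots,t_n$ when they are near $\infty$. Put
\[
\Delta_n=\det\big(\varphi_{n+1-j}(P_i)\big),\qquad
V_n=\det\big(t_i^{j-1}\big),\qquad
\tau_n=(t_1\cdots t_n)^{n+g-1}\frac{\Delta_n}{V_n},
\]
where $1\le i,j\le n$. For $k\le n$ we have $t^{n+g-1}\varphi_k\in A[[t]]$. An
alternating power series over $A$ is divisible over $A$ by the Vandermonde
determinant $V_n$. Therefore \emph{$\tau_n$ is a symmetric element of
$A[[t_1,\dots,t_n]]$}.

For $n>g$, the matrices $\big(t_i^{n+g-1}\varphi_{n+1-j}(t_i)\big)$ and
$\big(t_i^{j-1}\big)$ both have first row $(1,0,\dots,0)$ at $t_1=0$. Expanding
along this row gives
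\begin{equation}\label{eq:stable}
\tau_n(0,t_2,\dots,t_n)=\tau_{n-1}(t_2,\dots,t_n).
\end{equation}
Also $t^{2g-1}\varphi_{g+1-j}=t^{w_j}+\cdots$, so the lowest part of $\tau_g$ is
the quotient of determinants in \eqref{eq:norm}.

\begin{proposition}\label{prop:det}
Let $n\ge g$ and $T_j=(t_1^j+\dots+t_n^j)/j$. Then
\[
\sigma\big(\iota(t_1)+\dots+\iota(t_n)\big)
=\tau_n\cdot\exp\Big(\frac12\sum_{i=1}^n\log h(t_i)
-\frac12\sum_{i,j\ge1}q_{ij}T_iT_j\Big).
\]
\end{proposition}

\begin{proof}
We study the multivalued function
\[
R_n=\frac{\Delta_n}{\sigma\big(\iota(P_1)+\dots+\iota(P_n)\big)}
\]
on $\cC^n$. The numerator is not identically zero because the $\varphi_k$ are
linearly independent, and the denominator is not, by Jacobi's inversion theorem.
By \eqref{eq:trans}, $R_n$ has a well-defined divisor.

\smallskip
\emph{Step 1: the divisor.} Fix general $P_2,\dots,P_n$. As a function of $P_1$,
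the determinant $\Delta_n$ vanishes at these points, and its only possible pole is
at $\infty$, of order at most $n+g-1$. So its divisor is
\[
P_2+\dots+P_n+Q_1+\dots+Q_g-(n+g-1)\infty
\]
for some points $Q_k$, which may include $\infty$. By Abel's theorem,
$\sum_{i\ge2}\iota(P_i)\equiv-\sum_k\iota(Q_k)$ modulo periods. By Riemann's
theorem, the denominator of $R_n$ has divisor $Q_1+\dots+Q_g$, and the $Q_k$
cancel. The same holds in each variable. Every irreducible hypersurface of $\cC^n$
maps onto $\cC^{n-1}$ under at least one of the $n$ projections, so
\begin{equation}\label{eq:div}
\operatorname{div}R_n=\sum_{i<j}\{P_i=P_j\}-(n+g-1)\sum_i\{P_i=\infty\}.
\end{equation}
It follows that the symmetric function
\[
\rho_n=\frac{\tau_n}{\sigma\big(\iota(t_1)+\dots+\iota(t_n)\big)}
=(t_1\cdots t_n)^{n+g-1}\frac{R_n}{V_n}
\]
is holomorphic and non-zero at the origin. The normalization \eqref{eq:norm} says
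exactly that $\rho_g(0)=1$. By \eqref{eq:stable}, $\rho_n$ restricts to
$\rho_{n-1}$ on $t_1=0$ for $n>g$. Hence $\rho_n(0)=1$ for all $n\ge g$.

\smallskip
\emph{Step 2: the periods.} Let $n\ge2$ and fix general $P_3,\dots,P_n$. By
\eqref{eq:trans} and \eqref{eq:div}, the bidifferential $d_1d_2\log R_n-\xi$ is
single-valued and holomorphic on $\cC\times\cC$. When $P_2$ goes around a closed
path $\gamma$, formula \eqref{eq:trans} shows that $d_1\log R_n$ increases by
$\tp\eta(\ell)\,\bom(P_1)$. By \eqref{eq:eta}, this is also
$\int_{P_2\in\gamma}\xi$. A holomorphic $1$-form with no periods is zero, so
$d_1d_2\log R_n=\xi$. At the origin this says that
$\partial^2/\partial t_1\partial t_2$ annihilates the symmetric series
$\log\rho_n-\frac12\sum q_{ij}T_iT_j$. Hence no monomial of this series contains
two different variables, and
\begin{equation}\label{eq:lambda}
\log\rho_n=\frac12\sum_{i,j\ge1}q_{ij}T_iT_j+\sum_{i=1}^n\lambda(t_i)
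\end{equation}
for some $\lambda\in t\,\CC[[t]]$. Setting variables equal to zero shows that one
and the same $\lambda$ serves for all $n\ge g$.

\smallskip
\emph{Step 3: duplication.} To find $\lambda$, we imitate the elliptic formula
$\sigma(2u)/\sigma(u)^4=-\wp'(u)$. Put
\[
K(P_1,\dots,P_n)=\frac1{R_n(P_1,\dots,P_n)^4}\;
\lim_{P_i'\to P_i}
\frac{R_{2n}(P_1,\dots,P_n,P_1',\dots,P_n')}{\prod_i\int_{P_i}^{P_i'}\omega},
\]
with branches chosen so that $\iota(P_i')\to\iota(P_i)$. This is a rational
function of the $P_i$ times $\sigma(u)^4/\sigma(2u)$ at $u=\sum\iota(P_i)$. So $K$
is a single-valued meromorphic function on $\cC^n$.

When all $P_i$ are finite, $K$ has no zero or pole. Indeed, $\omega$ has no finite
zero, so the integrals cancel exactly the components $P_i=P_i'$ of
$\operatorname{div}R_{2n}$. For $i<j$, the four components on which one of
$P_i,P_i'$ equals one of $P_j,P_j'$ give a zero of order $4$ along $P_i=P_j$, and
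$R_n^4$ cancels it. A meromorphic function on $\cC$ with no zero or pole outside
$\infty$ is constant. Applying this to each variable, we find that $K$ is
constant.

Near the origin, $V_{2n}/\prod_i(t_i'-t_i)$ tends to $\pm V_n^4$, and
$\omega=t^{2g-2}h\,dt$. The powers of $t_i$ cancel, because
$4(n+g-1)=2(2n+g-1)+(2g-2)$. Thus
\[
\pm K=\frac{\rho_{2n}(t_1,\dots,t_n,t_1,\dots,t_n)}
{\rho_n(t_1,\dots,t_n)^4\,\prod_ih(t_i)} .
\]
The right side is $1$ at the origin, hence identically $1$. Take its logarithm and
insert \eqref{eq:lambda}. Repeating each variable doubles each $T_j$, so the
quadratic terms cancel, and there remains
$(2-4)\sum\lambda(t_i)=\sum\log h(t_i)$. Therefore $\lambda=-\frac12\log h$, and
\eqref{eq:lambda} is the required formula.
\end{proof}

\section{End of the proof}\label{sec:last}

Write $\bom=\sum_{j\ge1}B_jt^{j-1}dt$ with $B_j\in A^g$, so that
$\sum_i\iota(t_i)=\sum_jT_jB_j$. Integrate the identity of Lemma~\ref{lem:two}
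from $0$ to $t_i$ and sum over $i$. Proposition~\ref{prop:det} then becomes
\begin{equation}\label{eq:main}
\tilde\sigma\Big(\sum_jT_jB_j\Big)
=\tau_n\cdot\exp\Big(\sum_jc_jT_j-\frac12\sum_{i,j}q_{ij}T_iT_j\Big),
\qquad c_j,\ q_{ij}\in A .
\end{equation}
Define $a_1,\dots,a_n$ by $\pi(z)=\prod_i(1-t_iz)=1+a_1z+\dots+a_nz^n$. By the
fundamental theorem on symmetric polynomials, \eqref{eq:main} is an identity in
the power series ring $\CC[[a_1,\dots,a_n]]$, and $\tau_n\in A[[a_1,\dots,a_n]]$.
Moreover $\sum_jT_jz^j=-\log\pi(z)$.

Let $j_1,\dots,j_m$ be positive integers, not necessarily distinct, and take
$n\ge\max(g,\,j_1+\dots+j_m)$. In the ring
$\CC[\eps_1,\dots,\eps_m]/(\eps_1^2,\dots,\eps_m^2)$, give the $a_i$ the values
determined by
\[
\pi(z)=(1-\eps_1z^{j_1})\cdots(1-\eps_mz^{j_m}).
\]
These values are nilpotent, so they may be substituted in power series. They have
integer coefficients, so $\tau_n$ becomes an element $\tau_n(\eps)$ with
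coefficients in $A$. Since $\eps_k^2=0$, we have
$-\log\pi(z)=\sum_k\eps_kz^{j_k}$, and $T_j$ becomes the sum of the $\eps_k$ with
$j_k=j$. Using $q_{ij}=q_{ji}$, we obtain from \eqref{eq:main}
\begin{equation}\label{eq:eps}
\tilde\sigma\big(\eps_1B_{j_1}+\dots+\eps_mB_{j_m}\big)
=\tau_n(\eps)\prod_k(1+c_{j_k}\eps_k)\prod_{k<l}(1-q_{j_kj_l}\eps_k\eps_l).
\end{equation}

The right side has coefficients in $A$. By Taylor's formula, the coefficient of
$\eps_1\cdots\eps_m$ on the left is $(D_{j_1}\cdots D_{j_m}\tilde\sigma)(0)$, where
$D_j$ is the derivative along the vector $B_j$. The matrix with columns $B_w$,
$w\in W$, is unitriangular over $A$, so each $\partial/\partial u_w$ is an
$A$-linear combination of the $D_j$. Hence every partial derivative of
$\tilde\sigma$ at the origin, of any order $m\ge0$, lies in $A$. This proves
$\tilde\sigma\in\Z[\bmu]\llg u\rrg$.

Finally, $\exp(ru_k)=\sum_mr^mu_k^m/m!$ is Hurwitz integral over any ring
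containing $r$. Therefore
\begin{align*}
\sigma&=\tilde\sigma\prod_{k\in W_0}\exp\big(\tfrac12\mu_ku_k\big)
\in\Z[\bmu']\llg u\rrg,\\
\sigma^2&=\tilde\sigma^2\prod_{k\in W_0}\exp(\mu_ku_k)\in\Z[\bmu]\llg u\rrg,
\end{align*}
and Theorem~\ref{thm:main} is proved. \qed

\end{document}
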